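# A Constant Bound for Word Equations with Loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iterating a loop in two transducer runs and comparing the outputs leads to word equations of the form $x_0u_1^kx_1\cdots u_m^kx_m=y_0v_1^ky_1\cdots v_n^ky_n$. If such an equation holds for enough exponents $k$, then it holds for all of them. The known general bounds grow with the number of loops, and it has been an open problem whether a constant suffices. We show that it does: any eight positive exponents are enough, whatever the words and the number of loops. We also show that three are not enough, although they are when all $x_i$ and $y_j$ are empty. The proof adapts the notion of delay for streaming string transducers, which compares two computations only where a periodic block ends. As consequences, we obtain test sets of constant size for languages with one iteration parameter, and pumping bounds for streaming string transducers that do not depend on the number of variables.

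## 1 Introduction

A transducer that does not write from left to right may contribute to many places of its output during one loop. Iterating the loop then iterates many factors at once, and comparing two runs leads to the system

$$x_0u_1^kx_1\cdots u_m^kx_m \;=\; y_0v_1^ky_1\cdots v_n^ky_n \qquad (k=0,1,2,\dots). \tag{1}$$

For fixed $m$ and $n$, finitely many of these equations imply all the others, by Ehrenfeucht's compactness property [1]. This paper gives a positive answer to the uniform version of the question:

> *Is there a constant $C$, independent of $m$ and $n$, such that words satisfying (1) for $C$ exponents satisfy it for all exponents?*

**General bounds.** Kortelainen [9] proved that a number of initial exponents linear in $m+n$ suffices. Using polynomials and linear algebra, Saarela [10] showed that any $m+n$ exponents suffice. To our knowledge this is the best bound known for the general system. The existence of a constant bound is raised as an open problem by Holub and Kortelainen [8].

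**Constant bounds in special cases.** Hakala and Kortelainen [7] showed that the exponents $0,1,2,3$ suffice when $m=n=3$. Holub and Kortelainen [8] showed that three consecutive exponents, apart from the smallest ones, suffice in two situations: when $n=1$, and when the primitive roots of the loops on each side have a common length. The closest earlier work is by Saarela. He proved that any three positive exponents suffice for $v^k=u_1^k\cdots u_m^k$ [11], and more generally when all the words $x_i,y_j$ are empty [12].

**Uses in transducer theory.** The theorem of [7] underlies the functionality test for visibly pushdown transducers in [4]. The theorem of [9] underlies the decomposition of finite-valued streaming string transducers (SSTs) with one register [6]. Word inequalities with iterated factors are also central to the study of finite-valued SSTs in general [2].

**Contributions.** We prove that (1) holds either for all $k$ or for at most seven positive values of $k$ (Theorem 3). We give an instance that holds exactly for $k=0,1,2,3$ (Proposition 4), so Saarela's bound does not extend to the general system. We do not determine the optimal constant. Applications to test sets, to several parameters and to SSTs are given in Section 5.

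**Delay for word equations.** Our starting point is the delay of Filiot, Jecker, Löding and Winter [3]. They measure the displacement between two SST runs only at *cuts*, where a periodic block of the output ends. A displacement inside a block is harmless, whereas a displacement at a cut can be pumped into a mismatch. We apply this idea to the first periodic block of the two sides of (1). The delay between the two ends of this block is an affine function of $k$. If it is constant, a loop can be cancelled. Otherwise it vanishes for at most one exponent.

The argument of [3] chooses a loop that leaves a window around the cut intact. Here the loops are given, and for particular exponents they may prolong the periodic block and so hide the delay. Our main lemma (Lemma 5) limits how often this can happen. Its proof borrows three devices from Saarela [11, 12]: numerical weights on letters, affine dependence on the exponent, and recoding by factors of weight zero. The new step is a choice of conjugate, guided by a convex weight on these factors, that makes the method work for *prefixes* of a periodic word.

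## 2 Preliminaries

**Words.** The *positions* of a word $w$ are the integers $0,\dots,|w|$, where position $p$ lies just after the $p$-th letter. A square of period $t\ge1$ is *centered* at $p$ if the $t$ letters before $p$ form the same word as the $t$ letters after $p$. A *border* of $w$ is a nonempty proper prefix that is also a suffix. A nonempty word is *primitive* if it is not a proper power. The words $z_1z_2$ and $z_2z_1$ are *conjugate*. We use the theorem of Fine and Wilf [5] in the following form: if $u^\omega$ and $v^\omega$ share a prefix of length $|u|+|v|$, then they are equal, and $u,v$ have the same primitive root.

**Weights.** A *weight* is a morphism $g$ from words to $(\mathbb R,+)$. A word $w$ is *low* for $g$ if $g(w)=0$ and no prefix of $w$ has positive weight. Every word of weight $0$ has a low conjugate, obtained by rotating at a prefix of maximal weight.

**Pumped words.** A *pumped word* is an expression $W=x_0u_1^kx_1\cdots u_m^kx_m$ in which the *loops* $u_j$ are nonempty. We write $W(k)$ for its value at $k\in\mathbb N$, and $U\equiv V$ if $U(k)=V(k)$ for all $k\in\mathbb N$. Empty loops in (1) can be dropped, so (1) is an equation between pumped words.

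**Example 1.** Let $z=ababa$ and $H=(ab)^ka^k(ba)^k$. It is well known that $H(k)=z^k$ for $k=0,1,2$. For $k\ge3$, the word $H(k)$ contains $aaa$ and is not a power of $z$.

**Schemes and sites.** Our induction needs a slightly larger class of expressions. For $k\ge1$, let $u^{[k]}$ be $u^k$ without its last letter. A *scheme* is an expression

$$W=x_0u_1^{[k]}x_1\cdots u_m^{[k]}x_m$$

in which the loops $u_j$ and the inner words $x_1,\dots,x_{m-1}$ are nonempty. For $k\ge1$, we view every pumped word as a scheme by moving the last letter of $u_j^k$ into $x_j$.

The factor $u_j^{[k]}$ has $k|u_j|$ positions, counting both ends. We divide them into $k$ consecutive *copies* of $|u_j|$ positions each, and call the rank of a position within its copy its *offset*. Distinct loops have disjoint sets of positions. All other positions are *constant*.

A *site* is a constant position, an offset in the first copy of a loop, or an offset in the last copy of a loop. A site $q$ designates a position $q(k)$ of $W(k)$ for every $k\ge1$. We use two facts.

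- **(S1)** For every weight, the weight of the prefix of $W(k)$ ending at $q(k)$ is affine in $k$. In particular, $q(k)$ is affine in $k$.
- **(S2)** Let $q,q'$ be sites with $q(2)<q'(2)$ that do not lie in the first and last copies of the same loop. Then $q(k)<q'(k)$ for all $k\ge1$. The factor between them is either independent of $k$ or of strictly increasing affine length.

Both hold because the words in question are products of fixed words and of powers with exponent $k-1$.

## 3 Cuts and delay

Fix a primitive word $z$. For a finite word $w$, let $\nu(w)$ be the largest $j$ such that $z^j$ is a prefix of $w$. We want to compare $\nu(U(k))$ with $\nu(V(k))$. The position of a loop inside the initial periodic block should not matter, so we first move such loops to the front.

**Reduced words.** A pumped word is *reduced* if it has no loop, or if it has the form $yv^kW'$ with $yv^\omega\ne z^\omega$. If instead $yv^\omega=z^\omega$, then $|v|=a|z|$ for some integer $a\ge1$, and $yv^k=z^{ak}y$ for all $k$. Repeating this move, we write every pumped word as

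$$W\equiv z^{bk}\,\widetilde W\qquad\text{with $b\ge0$ and $\widetilde W$ reduced.}$$

If $b>0$, then $\widetilde W$ has fewer loops than $W$.

**Cut, excess, delay.** Put $c=\nu(yv)$ if $\widetilde W=yv^kW'$, and $c=\nu(\widetilde W(0))$ if $\widetilde W$ has no loop. For $k\ge1$, the *cut* and the *excess* of $W$ are

$$\mathsf{cut}_W(k)=bk+c,\qquad e_W(k)=\nu(W(k))-\mathsf{cut}_W(k)\ \ge 0 .$$

The excess counts the periods by which $W(k)$ prolongs the block beyond its cut. The *delay* between $U$ and $V$ is the integer-valued affine function $\delta=\mathsf{cut}_U-\mathsf{cut}_V$. For $k\ge1$,

$$U(k)=V(k)\quad\Longrightarrow\quad \delta(k)=e_V(k)-e_U(k). \tag{2}$$

**Example 2.** With $z$ and $H$ as in Example 1, let $U=z^kHz^3$ and $V=z^3Hz^k$. Their cuts are $k$ and $3$, so $\delta(k)=k-3$. At $k=2$, both words equal $z^7$. The delay $-1$ is hidden by the excesses $e_U(2)=5$ and $e_V(2)=4$.

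We can now state our main result.

**Theorem 3 (Constant bound).** *Let $U$ and $V$ be pumped words. If $U(k)=V(k)$ for eight positive integers $k$, or for seven consecutive integers $k\ge2$, then $U\equiv V$.*

Section 4 contains the proof. In the other direction, Example 2 gives a lower bound.

**Proposition 4.** *There are pumped words $U,V$ such that $U(k)=V(k)$ if and only if $k\in\{0,1,2,3\}$.*

*Proof.* Take $U,V$ from Example 2. They agree at $k=3$ trivially, and at $k\le2$ because $H(k)\in z^*$. For $k>3$, equality would give $z^{k-3}H(k)=H(k)z^{k-3}$. Since $z$ is primitive, this forces $H(k)\in z^*$, which is false. ∎

## 4 Proof of the constant bound

### 4.1 Delay cannot be hidden often

By (2), a nonzero delay at a solution must be compensated by an excess. The key lemma says that, for a suitable choice of $z$, one pumped word cannot have a large excess three times.

**Lemma 5.** *For every $N$, every primitive word has a conjugate $z$ with the following property. There are no pumped word $W$ and integers $1\le k_1<k_2<k_3\le N$ such that the excess of $W$ with respect to $z$ satisfies*

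$$e_W(k_1)\ge1,\qquad e_W(k_2)\ge2,\qquad e_W(k_3)\ge\frac{k_3}{k_2-1}.$$

We first derive the theorem from this lemma.

*Proof of Theorem 3.* Suppose that $U\not\equiv V$ and that they agree on a set $K$ of exponents as in the statement. Choose such a pair with the least total number of loops, and let $N=\max K$.

The lengths of $U(k)$ and $V(k)$ are affine in $k$ and agree twice, so they have the same slope. If one side has no loop, then neither has, and $U\equiv V$. So both sides have loops. Write $U=xu^kU'$ and $V=yv^kV'$, where $|x|\le|y|$ by symmetry. Since $K$ is nonempty, $x$ is a prefix of $y$, and we delete it from both sides.

Let $z_1z_2$ be the primitive root of $u$, and let $z=z_2z_1$ be its conjugate given by Lemma 5. Prepend $z_2$ to both sides. Since $z_2u^\omega=z^\omega$, we now have $U\equiv z^{bk}\widetilde U$ with $b\ge1$, and $V\equiv z^{b'k}\widetilde V$ with $b'\ge0$. If $b'\ge1$, cancelling $z^{\min(b,b')k}$ gives a counterexample with fewer loops. Hence $b'=0$, and the delay $\delta$ has slope $b\ge1$. We count the elements of $K$ according to the sign of $\delta$.

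*At most one has $\delta=0$.* This holds because $\delta$ is strictly increasing.

*At most two have $\delta>0$.* Suppose $k_1<k_2<k_3$ all do. By (2), $e_V(k_i)\ge\delta(k_i)$. So $e_V(k_1)\ge1$, $e_V(k_2)\ge2$, and

$$e_V(k_3)\ \ge\ 2+(k_3-k_2)\ \ge\ \frac{k_2}{k_2-1}+\frac{k_3-k_2}{k_2-1}\ =\ \frac{k_3}{k_2-1}.$$

This contradicts Lemma 5.

*At most four have $\delta<0$.* Suppose $k_1<\dots<k_5$ all do. By (2), $e_U(k_i)\ge-\delta(k_i)\ge1+k_5-k_i$. In particular, $e_U(k_i)\ge2$ for $i\le4$. Lemma 5 applied to $(k_1,k_3,k_4)$ gives $k_4/(k_3-1)>2$, that is, $k_4\ge2k_3-1$. But then

$$e_U(k_3)\ \ge\ 2+k_4-k_3\ \ge\ k_3+1\ >\ \frac{k_3}{k_2-1},$$

which contradicts Lemma 5 for $(k_1,k_2,k_3)$.

Thus $|K|\le7$, which settles the first case of the theorem.

In the second case, $K$ consists of seven consecutive integers starting at some $k_1\ge2$. By the counts above, the first four have negative delay. So $e_U\ge2$ at $k_1$, $k_1+1$ and $k_1+2$. Since $(k_1+2)/k_1\le2$, this contradicts Lemma 5 once more. ∎

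The conjugate in Lemma 5 is chosen so that sites cannot slide across its occurrences in $z^\omega$.

**Definition 6.** A primitive word $z$ is *$N$-synchronizing* if it has no border and satisfies the following condition. Let $1\le k_1<k_2<k_3\le N$, and let $W$ be a scheme such that $W(k_1)$, $W(k_2)$ and $W(k_3)$ are prefixes of $z^\omega$. Then for every site $q$ of $W$, if $|z|$ divides $q(k_2)$, then $|z|$ divides $q(k_1)$.

**Lemma 7.** *Let $N\ge1$, let $z$ be primitive, and let $g$ be a weight with $g(z)=0$. Then $z$ has a conjugate that is $N$-synchronizing and low for $g$.*

The weight is there only for the induction, which we carry out in Section 4.2.

*Proof of Lemma 5.* By Lemma 7 with the zero weight, we may take an $N$-synchronizing conjugate $z$. Suppose that $W,k_1,k_2,k_3$ satisfy the three inequalities. We will find a site that is at a multiple of $|z|$ for $k_2$ but not for $k_1$.

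Removing the prefix $z^{bk}$ does not change the excess, so we may assume that $W$ is reduced. It has a loop, since otherwise its excess is $0$. Write $W=yv^kW'$, and put $c=\nu(yv)$ and $p=(c+1)|z|$.

The integer $e_W(k_3)$ exceeds $1$. So $W(k_1)$ begins with $z^{c+1}$, and both $W(k_2)$ and $W(k_3)$ begin with $z^{c+2}$. Since $yv$ is a prefix of $W(k_1)$ and does not begin with $z^{c+1}$, we have $c|z|\le|yv|<p$.

*The first loop is short.* Suppose $|v|\ge|z|$. The word $W(k_2)$ begins with $yvv$ and agrees with $z^\omega$ on at least $|yv|+|z|$ letters. So $v^\omega$ shares a prefix of length $|v|+|z|$ with $z^\omega$ shifted by $|y|$ letters. By Fine and Wilf, $yv^\omega=z^\omega$, which is impossible as $W$ is reduced. Hence $|v|<|z|$.

*The position $p$ lies beyond the first loop.* Since $z$ has no border, we have:

$(\ast)$ In a word beginning with $z^{c+2}$, no square of period less than $|z|$ is centered at $c|z|$ or at $p$.

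In $W(k_3)$, a square of period $|v|$ is centered at every position from $|yv|$ to $|y|+k_2|v|$, because $k_3>k_2$. By $(\ast)$,

$$c|z|<|yv|\qquad\text{and}\qquad p>|y|+k_2|v| .$$

*The position $p$ of $W(k_2)$ is a site.* Suppose that it belongs to a later loop $u$, but not to the first copy. Then $|u|\le p-|yv|<|z|$. If it were not in the last copy either, a square of period $|u|$ would be centered at $p$, contradicting $(\ast)$. So in all cases $p=q(k_2)$ for a site $q$ located after the first loop.

Write $q(k)=q(1)+L(k-1)$. Then $L\ge|v|>0$ and $q(1)\ge|yv|$. Therefore

$$c|z|\ <\ q(k_1)\ <\ q(k_2)=(c+1)|z|. \tag{3}$$

*Truncation.* If $q$ is in the last copy of a loop $u$, let $W_0$ be $W$ cut off just after $u^k$. In this case $|u|\le L$. Otherwise, let $W_0$ be $W$ cut off at $q$, treating any initial part of a first copy as a constant word. In both cases $W_0$ is a pumped word, $q$ is one of its sites, and $W_0(k)$ is a prefix of $W(k)$ of length at most $q(k)+L=q(k+1)$.

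We check that $W_0(k_i)$ is a prefix of $z^\omega$ for $i=1,2,3$. For $k_1$, we have $q(k_1+1)\le q(k_2)=p$, and $W(k_1)$ begins with $z^{c+1}$. For the other two exponents, put $a=q(1)-c|z|>0$, so that $a+L(k_2-1)=|z|$. For $k\in\{k_2,k_3\}$,

$$q(k+1)-c|z|\ =\ a+Lk\ \le\ \frac{k}{k_2-1}\,|z|\ \le\ e_W(k)\,|z|,$$

where the case $k=k_2$ uses $k_2/(k_2-1)\le2$. Since $W(k)$ begins with $z^{c+e_W(k)}$, the check is complete.

Definition 6 now applies to $W_0$ and $q$. It says that $|z|$ divides $q(k_1)$, contradicting (3). ∎

### 4.2 Existence of synchronizing conjugates

It remains to prove Lemma 7. The idea is to cut $z$ at its prefixes of maximal weight and treat the pieces as new letters. A scheme need not respect this recoding, because a loop may lie inside a piece. We give the new letters a weight that depends convexly on their length, and show that this excludes such loops before the site under consideration.

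*Proof of Lemma 7.* We use induction on $|z|$, simultaneously over all alphabets and weights. The case $|z|=1$ is trivial. Let $|z|>1$, so that $z$ contains two distinct letters.

If $g$ vanishes on all letters of $z$, then every conjugate is low for $g$. In that case we replace $g$ by a weight with $g(z)=0$ that does not vanish on all of them. So we may assume that some letter of $z$ has nonzero weight and, after a rotation, that $z$ is low for $g$.

*Step 1: choosing the conjugate.* A *block* is a nonempty word of weight $0$ whose nonempty proper prefixes all have negative weight. A word is low if and only if it is a product of blocks, and this factorization is unique.

Let $B$ be the set of blocks in the factorization of $z$, viewed as an alphabet, and let $Z\in B^*$ be that factorization. The word $Z$ is primitive. It is shorter than $z$, since a letter of nonzero weight is not a block. Define a weight $G$ on $B^*$ by

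$$G(\beta)=1+\varepsilon|\beta|^2-\kappa|\beta|\quad(\beta\in B),\qquad \varepsilon=\frac1{2N|z|^2}.$$

Here $|\beta|$ is the length over the original alphabet, and $\kappa$ is chosen so that $G(Z)=0$. We apply $G$ to products of blocks of $B$ through their factorization.

By induction, $Z$ has a conjugate that is $N$-synchronizing and low for $G$. Replace $Z$ by this conjugate and $z$ by its expansion. The new $z$ is a conjugate of the old one, and it is low for $g$ because it is a product of blocks. We prove that it is $N$-synchronizing.

*Step 2: no border.* Let $w$ be a border of $z$. Then $g(w)\le0$ because $w$ is a prefix, and $g(w)\ge0$ because $w$ is a suffix. So both occurrences of $w$ start and end at block boundaries. By uniqueness of factorization, $w$ gives a border of $Z$, a contradiction.

*Step 3: block boundaries in a scheme.* Let $W,k_1,k_2,k_3,q$ be as in Definition 6, with $|z|$ dividing $q(k_2)$. Write $k_2=\theta k_1+(1-\theta)k_3$. Both $\theta$ and $1-\theta$ are at least $1/N$.

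Every prefix of $W(k_i)$ has $g$-weight at most $0$. Call a position *level* if the prefix ending there has $g$-weight exactly $0$. The level positions are the block boundaries of $z^\omega$, and they include $0$ and $q(k_2)$. An affine function that is nonpositive at $k_1$ and $k_3$ and zero at $k_2$ is identically zero. So by (S1):

$(\ast\ast)$ A site that is level at $k_2$ is level at $k_1$ and at $k_3$.

Consider a loop $u$ that contains a level position at $k_2$. For a fixed offset, the prefix weights in successive copies form an arithmetic progression with difference $g(u)$. There are three cases.

- If $g(u)<0$, then all level positions of the loop at $k_2$ lie in its first copy.
- If $g(u)>0$, then they all lie in its last copy.
- If $g(u)=0$, we call the loop *flat*. By $(\ast\ast)$, its level offsets are the same in every copy and for all three exponents. The factor from its first to its last level position is thus the expansion of $Y^{[k_i]}$, for a fixed nonempty word $Y$ of blocks. All these blocks occur at $k_2\ge2$, so $Y\in B^+$.

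Let $r$ be the site $q$ if $q$ is not in a flat loop. Otherwise, let $r$ be the last level position of the flat loop containing $q$, which is a site in the last copy.

A *gap* is a pair of consecutive level positions of $W(k_2)$, up to $r(k_2)$, that are not in the same flat loop. By the three cases above, both ends of a gap are sites, and (S2) applies to them. They delimit a nonempty factor $\Gamma(k)$ of $W(k)$. The word $\Gamma(k_2)$ is a single block. By $(\ast\ast)$, the words $\Gamma(k_1)$ and $\Gamma(k_3)$ are nonempty products of blocks of $B$.

For each of the three exponents, the prefix of $W$ ending at $r$ is the concatenation, in a fixed order, of the gaps and of the expansions of the words $Y^{[k]}$. All gaps lie before $q$.

*Step 4: every gap is constant.* We claim that each gap satisfies

$$\theta\,G(\Gamma(k_1))+(1-\theta)\,G(\Gamma(k_3))\ \ge\ G(\Gamma(k_2)), \tag{4}$$

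with strict inequality unless $\Gamma(k)$ is independent of $k$.

If $\Gamma(k)$ is independent of $k$, then (4) is an equality. Otherwise its length is affine and strictly increasing, by (S2). The terms $-\kappa|\cdot|$ contribute equally to both sides, so we discard them.

- If $\Gamma(k_1)$ and $\Gamma(k_3)$ are single blocks, then (4) is strict by strict convexity of the square.
- If one of them has at least two blocks, then the left side is at least $1+1/N$. The right side is at most $1+\varepsilon|z|^2=1+1/(2N)$.

This proves the claim.

For $k\in\{k_1,k_2,k_3\}$, let $\Phi(k)$ be the $G$-weight of the prefix of $W(k)$ ending at $q(k)$. This prefix is the expansion of a prefix of $Z^\omega$. Since $Z$ is low for $G$, we have $\Phi(k_1)\le0$ and $\Phi(k_3)\le0$. At $k_2$ the prefix is a power of $z$, so $\Phi(k_2)=0$.

The flat loops contribute to $\Phi$ affinely in $k$. This includes a flat loop containing $q$, because $q$ lies in its first or last copy. Summing (4) over all gaps gives

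$$0\ \ge\ \theta\,\Phi(k_1)+(1-\theta)\,\Phi(k_3)\ \ge\ \Phi(k_2)=0 .$$

So (4) is an equality for every gap, and every gap is a fixed letter of $B$.

*Step 5: induction.* For the three exponents, the prefix of $W$ ending at $r$ is therefore the expansion of a scheme $W'$ over $B$. Its loops are the words $Y$, and any two of them are separated by at least one gap. The words $W'(k_i)$ are prefixes of $Z^\omega$.

The site $q$ corresponds to a site $q'$ of $W'$. If $q$ is not in a flat loop, then $q'$ is the final position. Otherwise $q'$ is an offset in the first or last copy of the last loop. Since $|z|$ divides $q(k_2)$, the length $|Z|$ divides $q'(k_2)$. As $Z$ is $N$-synchronizing, $|Z|$ divides $q'(k_1)$. Hence $|z|$ divides $q(k_1)$. ∎

## 5 Applications of the constant bound

**Test sets.** A subset $T$ of a language $L$ is a *test set* if any two morphisms of free monoids that agree on $T$ agree on $L$. The morphic image of a pumped word is a pumped word, so Theorem 3 gives the following.

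**Corollary 8.** *For every pumped word $W$, the language $\{W(k)\mid k\in\mathbb N\}$ has the test set $\{W(2),\dots,W(8)\}$.*

**Several parameters.** Pumping several disjoint loops of a run produces expressions in which each iterated factor carries one of the exponents $k_1,\dots,k_p$. The analysis of finite-valued SSTs requires satisfying several inequalities between such expressions at once [2]. We can do this inside a grid whose size does not depend on the expressions.

**Corollary 9.** *Consider $r$ pairs of such expressions, each pair differing at some point of $\mathbb N^p$. Let $S_1,\dots,S_p$ be sets of $7r+1$ positive integers each. Then all $r$ pairs differ at a common point of $S_1\times\dots\times S_p$.*

*Proof.* For each pair, fix $k_2,\dots,k_p$ according to a point where it differs. By Theorem 3, the resulting pumped words in $k_1$ agree for at most seven positive values. So some $k_1\in S_1$ avoids these values for all $r$ pairs. After substituting it, each pair still differs at some point of $\mathbb N^{p-1}$, and we continue by induction. ∎

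**Streaming string transducers.** We use deterministic copyless SSTs as in [3]. The *skeleton* of a substitution is obtained by erasing its output letters. An input factor is an *idempotent loop* of a run if it returns to its starting state and its substitution has an idempotent skeleton.

**Corollary 10.** *Let two SSTs accept $xyx'$, with $y$ an idempotent loop of both runs. If their outputs on $xy^kx'$ agree for eight integers $k\ge2$, then they agree for all $k\ge1$, regardless of the number of variables.*

*Proof.* Let $\sigma$ be the substitution of the loop in one of the transducers. Suppose that $\sigma(X)$ contains a variable $Y$. By idempotence, $Y$ occurs in $\sigma(X')$ for some variable $X'$ of $\sigma(X)$. Since $\sigma$ is copyless, $X'=X$. So $\sigma(X)$ contains $X$.

If $Y\ne X$, then $\sigma(Y)$ contains no variable. Otherwise it would contain $Y$ by the same argument, and $Y$ would be copied.

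After the first iteration, every variable whose image has no variable therefore holds a fixed word. Each further iteration adds fixed words at the two ends of each remaining variable. So the output on $xy^kx'$ is a pumped word evaluated at $k-1$, and Theorem 3 applies. ∎

**Comparison with free groups.** Theorem 3 has no analogue in free groups. Put $w_j(k)=b^ja^ka^{-j}b^{-j}$. The elements $b^jab^{-j}$ freely generate a subgroup. Hence the iterated commutator $[\cdots[w_1(k),w_2(k)],\dots,w_n(k)]$ is trivial exactly for $k=1,\dots,n$, although it is a pumped word over $\{a^{\pm1},b^{\pm1}\}$.

**Remaining questions.** By Theorem 3 and Proposition 4, the largest number of positive solutions of a nontrivial system (1) lies between three and seven. We do not know its exact value. We also do not know whether nested loops admit a bound that depends only on the nesting depth. Our proof does not cover them, since it needs prefix weights to be affine in the exponent.
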